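\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\lp}{\lessapprox}
\newcommand{\gp}{\gtrapprox}

\title[Supersolvable arrangements and slopes]{Supersolvable line arrangements and the slope problem in the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ungar proved that $N$ noncollinear points of the real plane determine at least $N-1$ directions. We prove an asymptotic version over the complex numbers: for every $\varepsilon>0$, a large set of $N$ points with at most $(1-\varepsilon)N$ directions lies on two lines. This classifies the large complex supersolvable arrangements having $s\geq(2+\varepsilon)m$ lines, where $m$ is the maximal multiplicity. All of them are built from roots of unity in the manner of the Fermat arrangements. The constant $2$, which is the threshold for unexpected curves, is optimal. We also give a new infinite family with $s=2m+5$, answering a question of Hanumanthu and Harbourne.
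\end{abstract}

\maketitle

\section{Introduction}

Complex line arrangements can violate inequalities that hold for all real ones. The infinite families known to do so are generally related to the Fermat arrangement $(x^k-y^k)(x^k-z^k)(y^k-z^k)=0$, and a recurring problem is to show that this is forced. For arrangements without double points, it has been shown under the assumption that most of the dual points lie on a curve of bounded degree \cite{Co}. In this paper we prove a result of this kind for supersolvable arrangements, with no such assumption.

A crossing point $p$ of an arrangement $\mathcal L$ is {\em modular} if it is joined to every other crossing point by a line of $\mathcal L$, and $\mathcal L$ is {\em supersolvable} if such a point exists. Let $s$ be the number of lines and $m$ the largest multiplicity of a crossing point. Hanumanthu and Harbourne \cite{HH} began the classification of complex supersolvable arrangements and settled the case of three or more modular points. Abe and Dimca \cite{AD} settled the case of two, and proved that $s\leq 3m-3$. Abe \cite{A} proved the conjecture of Anzis and Toh\v{a}neanu \cite{AT} on double points.

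Every arrangement is contained in a supersolvable one, so the case of one modular point can be classified only when $s$ is large compared with $m$. The natural range is $s>2m$, which is exactly the condition for the dual points to admit an unexpected curve \cite[Theorem 3.17]{DMO}. The last question of \cite{HH} asks whether all complex examples in this range come from the Fermat arrangements.

By duality, this is a question about sets of $N=s-m$ points in the affine plane which determine at most $m$ directions. Over the reals, Ungar's theorem \cite{U} gives $m\geq N-1$, that is, $s\leq 2m+1$ (see \cite{AT}). Over $\C$ the bound of Abe and Dimca reads $m\geq (N+3)/2$, as in the theorem of R\'edei, Megyesi and Sz\H{o}nyi for prime fields \cite{Sz}. It is attained by the origin together with the $k$th roots of unity on two axes. We know of no published classification between these two bounds.

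The main result is Theorem \ref{main}: for each $\varepsilon>0$ and all large $N$, any $N$ points of $\C^2$ with at most $(1-\varepsilon)N$ directions lie on two lines. Theorem \ref{class} then gives equations for all large supersolvable arrangements with $s\geq(2+\varepsilon)m$. Example \ref{three} is a new infinite family with $s=2m+5$. It answers the question of \cite{HH} and shows that $\varepsilon$ cannot simply be set to $0$. We do not make ``large'' explicit, and we do not classify the arrangements with $0<s-2m=o(m)$.

Section \ref{prelim} lists the results we quote and proves a lemma on directions. Section \ref{structured} shows that a counterexample has few points on any curve of low degree, and few homothetic triangles. Section \ref{heights}, the main part of the proof, excludes such a set by means of the product formula in a number field. The use of the product formula in a planar counting problem, with random nested grids at the archimedean places, is borrowed from recent work on distances \cite{O}. The inverse theorem for collinear triples in \cite{CT} is related in spirit, but we do not use it. Section \ref{appl} returns to arrangements.

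\section{Preliminaries}\label{prelim}

We use four results from incidence geometry over $\C$.

First, $n$ points and $l$ lines have $O(n^{2/3}l^{2/3}+n+l)$ incidences \cite{T,Z}. This is the Szemer\'edi--Trotter bound. It implies that $O(n^2/k^3+n/k)$ lines contain at least $k\geq2$ of the points, and that the number of pairs of points on lines containing between $k$ and $k'$ points is
\begin{equation}\label{ST}
O(n^2/k+nk').
\end{equation}

Second, fix $j\geq2$ and $\eta>0$. Take $n$ points and $l$ distinct irreducible curves of bounded degree, such that any $j$ of the points lie on boundedly many of the curves. By \cite{SSZ}, the number of incidences is
\begin{equation}\label{SSZ}
O\bigl(n^{j/(2j-1)+\eta}\,l^{(2j-2)/(2j-1)}+n+l\bigr).
\end{equation}

Third, identify an invertible affine map $u\mapsto\lambda u+w$ with the point $(\lambda,w)$. Given $n$ such maps, at most $M$ of them collinear, the number of solutions of $\phi_1^{-1}\phi_2=\phi_3^{-1}\phi_4$ among them is, by \cite{PRRW},
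\begin{equation}\label{energy}
O(M^{1/2}n^{5/2}+Mn^2).
\end{equation}

Fourth, we use the Elekes--Szab\'o theorem in the form of \cite[Theorem 1.1]{RSZ}. Let $F\in\C[u_1,u_2,u_3]$ be irreducible of degree $d$ and involve all three variables. Then either $F$ has $O(d^{13/2}n^{11/6})$ zeros on every product of three $n$-element sets, or near a general point the surface $F=0$ has an equation $\sum\varphi_i(u_i)=0$ with $\varphi_i$ analytic and injective. (Any polynomial dependence on $d$ would suffice for us.) Moreover, three $n$-element sets on three fixed irreducible plane curves span $O(n^{11/6})$ collinear triples of distinct points, unless the union of the curves is a line or a cubic \cite[Theorem 6.1]{RSZ}.

We also use the Pl\"unnecke--Ruzsa inequalities, the Balog--Szemer\'edi--Gowers theorem, Kneser's theorem and the triangle removal lemma; see \cite{TV}. Let $P_4$ be the path with four vertices. A graph on $n$ vertices with $o(n^4)$ induced copies of $P_4$ can be made to have none by changing $o(n^2)$ edges \cite{AFKS}. A graph with at least two vertices and no induced $P_4$ splits into two nonempty parts joined by all possible edges or by none \cite{Se}.

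The following lemma is a case in which Ungar's bound survives over $\C$.

\begin{lemma}\label{simple}
Let $Z\subset\C^2$ have $n$ points. If some direction is determined by exactly one pair of points of $Z$, then $Z$ determines at least $n-1$ directions.
\end{lemma}

\begin{proof}
Choose coordinates in which the points $p=(x_p,y_p)$ have distinct first coordinates. Put $\ell_p(T)=y_p-x_pT$, so that $\ell_p-\ell_q$ has degree 1 and vanishes at the slope of $pq$. The rational function
$$\Phi(T)=\sum_{p\in Z}\frac{x_p}{\prod_{q\neq p}(\ell_p-\ell_q)}$$
vanishes to order at least $n-1$ at infinity, and its poles are slopes of $Z$.

Given a slope $t$, choose a polynomial $f$ with $f(Y)\equiv \ell_p(t)-Y$ modulo $(Y-\ell_p(t))^n$ for all $p$. Then $(T-t)x_p\equiv f(\ell_p(T))$ modulo $(T-t)^n$. The divided difference $\sum_p f(\ell_p)/\prod_{q\ne p}(\ell_p-\ell_q)$ is a polynomial in the $\ell_p$. Hence $(T-t)\Phi$ is regular at $t$, and all poles of $\Phi$ are simple.

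If $t$ is determined only by $p,q$, then the residue at $t$ is a nonzero multiple of $x_p-x_q$. Thus $\Phi\neq0$, so $\Phi$ has at least $n-1$ poles.
\end{proof}

\section{Classifying sets with few directions}\label{structured}

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is an $N_0$ such that every set of $N\geq N_0$ points in $\C^2$ determining at most $(1-\varepsilon)N$ directions is contained in two lines.
\end{theorem}

The proof occupies this section and the next.

\subsection{Standing assumptions}
Suppose the theorem fails for some $\varepsilon$. Then there is a sequence of sets $P$, none contained in two lines, with $N=|P|\to\infty$, whose direction sets $D$ have size $m\leq(1-\varepsilon)N$.

Which pairs of points span parallel lines, and which do not, is a constructible condition over $\mathbb Q$. So we may assume that $P$ is defined over a number field $K$, depending on $P$. Any point is the intersection of two of the lines joining it to three fixed noncollinear points of $P$. Hence only finitely many points can be added to $P$ without enlarging $D$, and they are defined over $K$. We add such points until no more can be added.

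Implied constants may depend on $\varepsilon$, but never on $K$. We write $X\lp Y$ if $X=O(Y(\log N)^C)$ for some fixed $C$. A quantity is {\em negligible} if it is $O((\log N)^{-C})$ for every fixed $C$. In arguments by contradiction we pass to subsequences freely. An {\em edge} is a pair of distinct points of $P$.

\begin{lemma}\label{gap}
\begin{itemize}
\item[(a)] A point which sees more than $m$ points of $P$ in directions from $D$ belongs to $P$.
\item[(b)] Any $m+1$ points of $P$ determine every direction in $D$.
\item[(c)] Every direction in $D$ is determined by at least $\varepsilon N$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y\notin P$, and let $P'$ be the set of points it sees in directions from $D$. Since $y$ cannot be added to $P$, there is a point $p\in P\setminus P'$. The set $P'\cup\{p,y\}$ has at most $m+1$ directions, and that of $py$ occurs once. Lemma \ref{simple} gives $|P'|\leq m$.

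(b) Let $P'$ be a maximal subset of $P$ not determining $t\in D$. After adding one more point of $P$, the direction $t$ occurs exactly once. So $|P'|\leq m$ by Lemma \ref{simple}.

(c) Delete one endpoint of each edge with the given direction, and apply (b).
\end{proof}

\subsection{Sets with small difference set}
The next proof uses the sampling idea of Croot and Sisask \cite{CS}.

\begin{proposition}\label{doubling}
No subset $A\subseteq P$ with $|A|\geq(1-\varepsilon/2)N$ has $|A-A|\lp N$.
\end{proposition}

\begin{proof}
Suppose $A$ is such a set. Let $F(y)$ be the proportion of $b\in A$ with $y-b\in A-A$. By Lemma \ref{gap}(a), $F(y)>1-\varepsilon/2$ implies $y\in P$.

For $\mathbf b\in A^k$, let $F_{\mathbf b}(y)$ be the proportion of indices $i$ with $y-b_i\in A-A$. Call $\mathbf b$ good if $|F_{\mathbf b}-F|<\varepsilon/2$ at all but $\varepsilon N/4$ points of $A+A-A$. That set has size $\lp N$. By Hoeffding's inequality there is a $k=O(\log\log N)$ for which at least half of the tuples are good.

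Up to translation there are at most $|A-A|^{k-1}<|A|^k/2$ tuples. So there are a good $\mathbf b$ and a vector $z\neq0$ with $b_i-z\in A$ for all $i$. Then $F_{\mathbf b}(a+z)=1$ for all $a\in A$. Hence $a+z\in P$ for more than $m$ points $a\in A$. Thus $|P\cap(P+z)|>m$, and Lemma \ref{gap}(a) gives $P+z\subseteq P$. This is impossible, as $P$ is finite.
\end{proof}

\subsection{Many points on a curve}
We need two standard consequences of the incidence bounds. The first is a form of a theorem of Elekes \cite{El}.

\begin{lemma}\label{elekes}
Let $S,S'\subset\C$ have size at most $N$. Among any $\gp N$ invertible affine maps $\phi$ with $|\phi(S)\cap S'|\gp N$, there are $\gp N$ collinear ones.
\end{lemma}

\begin{proof}
We may assume there are at most $N$ maps. By Cauchy--Schwarz, for $\gp N^2$ pairs of them the graph of $\phi_1^{-1}\phi_2$ contains $\gp N$ points of $S\times S$. There are $\lp N$ such lines. So $\phi_1^{-1}\phi_2=\phi_3^{-1}\phi_4$ has $\gp N^3$ solutions, and \eqref{energy} applies.
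\end{proof}

The complement of one or two points in $\mathbb P^1$ is a group isomorphic to $\C$ or $\C^*$. We write both additively. Call a subset $A$ of such a group {\em structured} if $|A|\gp N$ and $|A-A|\lp N$.

\begin{lemma}\label{sumprod}
Let $A,A'$ be structured subsets of two such groups $U,U'$. Let $Z\subset U\times U'$ be an irreducible curve of bounded degree which is not a coset of a subgroup. Then $|Z\cap(A\times A')|/N$ is negligible. In particular, if $U\neq U'$ as subsets of $\mathbb P^1$, then $|A\cap A'|/N$ is negligible.
\end{lemma}

\begin{proof}
The stabilizer of $Z$ is finite and is defined by equations of bounded degree, so its order is less than some constant $j$. Hence the translates $Z-(a,a')$, with $(a,a')\in A\times A'$, include $\gp N^2$ distinct curves. Each has at least $|Z\cap(A\times A')|$ points in $(A-A)\times(A'-A')$. Among any $j$ points there are two whose difference is not in the stabilizer, so $j$ points lie on boundedly many translates. By \eqref{SSZ} there are $O(N^{3-c})$ incidences for some $c>0$, which proves the first claim. For the second, take $Z$ to be the diagonal. If it were a coset it would surject onto both factors, forcing $U=U'$.
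\end{proof}

\begin{proposition}\label{lines}
The largest proportion of $P$ on a line is negligible.
\end{proposition}

\begin{proof}
Suppose the line $x=0$ contains $\gp N$ points of $P$. Each point $p\in P$ off this line gives a map $y\mapsto(y_p-y)/x_p$ sending those points into $D$, and collinear maps come from collinear points. By Lemma \ref{elekes}, any $\varepsilon N/10$ points of $P$ off the line include $\gp N$ collinear ones.

Removing lines one at a time, we get lines $L_1,\dots,L_r$ with $r\lp1$ and the following property. If $A_i$ is the set of points of $P$ on $L_i$ and on no other $L_j$, then $|A_i|\gp N$ and $\sum|A_i|\geq(1-\varepsilon/5)N$. A line contains at most $m$ points of $P$, so $r\geq2$.

If $L_i$ and $L_j$ are parallel, then $|A_i-A_j|\leq m$. If they meet at an affine point, take it as origin on both lines; then the ratio set $A_j/A_i$ has size at most $m$. In both cases $A_i$ is structured in the group obtained from the projective line $L_i$ by deleting its point at infinity and $L_i\cap L_j$. By Lemma \ref{sumprod}, the point $L_i\cap L_j$ does not depend on $j$. So the lines are all parallel or all concurrent. They are not parallel, by Proposition \ref{doubling} applied to $\bigcup A_i$.

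Let the lines meet at the origin and have directions $e_i$. The set $D_{ij}$ of directions between $A_i$ and $A_j$ is structured in $\mathbb P^1\setminus\{e_i,e_j\}$, and $|D_{ij}|\geq|A_i|$. If $r\geq3$, then Lemma \ref{sumprod} gives, with indices modulo $r$,
$$m\geq\sum_i|D_{i,i+1}|-o(N)\geq(1-\varepsilon/5-o(1))N,$$
which is false. So $r=2$.

By assumption some $p\in P$ is on neither line. Let $e$ be its direction from the origin. The directions from $p$ to $A_i$ form a structured subset of $\mathbb P^1\setminus\{e_i,e\}$. So $m\geq|A_1|+|A_2|-o(N)$, which is again false.
\end{proof}

\begin{proposition}\label{curves}
For fixed $C$, the largest proportion of $P$ on a curve of degree at most $(\log N)^C$ is negligible.
\end{proposition}

\begin{proof}
Otherwise there is an irreducible curve $\Gamma$ of degree $\delta\lp1$ such that $A=P\cap\Gamma$ has size $\gp N$. By Proposition \ref{lines}, $\delta\geq2$.

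Suppose $\delta\geq3$. In general coordinates, send $(p,q)\in\Gamma^2$ to $(x_p,x_q,\text{slope of }pq)$. The closure of the image is an irreducible surface of degree $\delta^{O(1)}$, whose equation involves all three variables. It has $\gp N^2$ points in a product of three sets of size $N$. So the second alternative of the Elekes--Szab\'o theorem holds. Choose arithmetic progressions in the coordinates $\varphi_i$. For this fixed $\Gamma$ and all large $n$, we get $n$-element sets on $\Gamma$, $\Gamma$ and the line at infinity with $\Omega(n^2)$ collinear triples. This contradicts \cite[Theorem 6.1]{RSZ}.

So $\Gamma$ is a conic, which we parametrize as $(u,1/u)$ or $(u,u^2)$. Its chords have slopes $-1/(uu')$ or $u+u'$, so $A$ is structured. As $|A|\leq m+1$, Proposition \ref{lines} leaves at least $\varepsilon N/2$ points $p\in P$ off $\Gamma$ and off the axes. The slope from such a point to the point of $\Gamma$ with parameter $u$ is, respectively,
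$$\pi_p(u)=\frac{1-y_pu}{u(u-x_p)}\qquad\text{or}\qquad \pi_p(u)=u+x_p+\frac{x_p^2-y_p}{u-x_p}.$$

Suppose the curve $\pi_p(u)=\pi_q(u')$ has a component which is a coset. For the hyperbola, the orders at $0$ and $\infty$ show that the coset is $u'=\gamma u$. Comparing the other pole, the other zero and the leading term at $\infty$ gives $x_q=\gamma x_p$ and $y_p=\gamma y_q=y_q/\gamma$. So $q=\pm p$. For the parabola, the expansion at $\infty$ shows that the coset is $u'=u+x_p-x_q$, and comparing the finite poles and their residues gives $q=p$.

By Lemma \ref{sumprod}, $|\pi_p(A)\cap\pi_q(A)|/N$ is therefore negligible for $q\neq\pm p$. Each set $\pi_p(A)\subseteq D$ has size $\gp N$. So a suitable number $\lp1$ of them have more than $N$ elements in their union, a contradiction.
\end{proof}

\subsection{Many homothetic triangles}
By \eqref{ST} and Proposition \ref{lines}, for $2\leq k\lp1$,
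\begin{equation}\label{rich}
\text{only $O(N^2/k)$ edges lie on lines with more than $k$ points of $P$.}
\end{equation}
Call a direction {\em $k$-heavy} if it is determined by more than $kN$ edges. At least half of its edges then lie on lines with more than $k$ points. So only $O(N^2/k)$ edges have $k$-heavy directions.

\begin{lemma}\label{cover}
No subset $A\subseteq P$ has $|A|\gp N$ and $|A-A|\lp N$.
\end{lemma}

\begin{proof}
Suppose $A$ does. Let $P_0$ be the set of points of $P$ which see at least half of $A$ in directions that are not $k$-heavy. For a suitable $k\lp1$ we have $|P_0|\geq(1-\varepsilon/2)N$. Take a maximal $X\subseteq P_0$ for which the sets $x-A$, $x\in X$, are disjoint. Then $P_0\subseteq X+A-A$.

Consider the $\lp|X|N$ points of $X-A+A$, and the at most $N^2$ lines which meet $A$ and have direction in $D$. There are $\gp|X|N$ vectors $w\in X-A$ whose direction is in $D$ and is not $k$-heavy. By Cauchy--Schwarz, $\gp N$ of our lines are parallel to such a $w$. Choose a point $a\in A$ on each line; the line then contains $a+w$. This gives $\gp|X|N^2$ incidences. The Szemer\'edi--Trotter bound now gives $|X|\lp1$. Hence $|P_0-P_0|\lp N$, contradicting Proposition \ref{doubling}.
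\end{proof}

A {\em triangle} is an ordered triple $(a,b,c)$ of distinct points of $P$. We write $t_1,t_2,t_3$ for the directions of $ab,ac,bc$. Let $n(a,b,c)$ be the number of triangles with the same $t_1,t_2,t_3$.

\begin{proposition}\label{homothety}
For fixed $C$, the proportion of triangles with $n(a,b,c)\geq N/(\log N)^C$ is negligible.
\end{proposition}

\begin{proof}
Suppose there are $\gp N^3$ such triangles. We may discard those which are collinear, and those for which $t_1$ is $k$-heavy, for a suitable $k\lp1$. Noncollinear triangles with the same directions differ by a map $\phi(p)=\lambda p+w$. So there are $\gp N^4$ quadruples $(\phi,a,b,c)$ in which $\phi$ sends a remaining triangle into $P$. They involve $\lp N^3$ triples $(\phi,a,b)$, since $\phi$ is determined by the image of $ab$. Hence half of the quadruples have $|\phi(P)\cap P|\gp N$, and there are $\gp N$ such maps $\phi$.

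Project to $\C$ by a general linear form and apply Lemma \ref{elekes}. We find $\gp N$ of these maps which either have the same $\lambda$, or have collinear parameters $(\lambda,w)\in\C^3$ with distinct $\lambda$. In the first case, the Balog--Szemer\'edi--Gowers theorem gives a set forbidden by Lemma \ref{cover}. In the second, $\phi(p)=z'+\lambda(p-z)$ with $z,z'$ fixed. Some $p\neq z$ then has $\gp N$ images in $P$. They are collinear, contradicting Proposition \ref{lines}.
\end{proof}

\section{Heights of slopes}\label{heights}

We keep the standing assumptions. The idea of this section is as follows. If two slopes of a triangle are congruent modulo a large prime, then usually the third is congruent to them. So if two triangles share two slopes, their third slopes inherit these congruences. The third slopes are usually distinct, by Proposition \ref{homothety}. The product formula then leaves no room for any further correlation between them. On the other hand, $P$ has many collinear triples, and these create such a correlation.

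Throughout, $(a,b,c)$ is a uniformly random triangle. Let $\mu$ be the distribution of $t_1$, and $\mu_p$ its distribution given $a=p$. By Lemma \ref{gap}(c) and Proposition \ref{lines},
\begin{equation}\label{atoms}
\mu(t)\geq\varepsilon/N\ \text{ for all }t\in D,\qquad \max_t\mu(t)\ \text{ is negligible}.
\end{equation}
For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value on $\mathbb Q_v$, and put $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. The archimedean $n_v$ have sum 1. The height of $\lambda\in K$ is $h(\lambda)=\sum n_v\log^+|\lambda|_v$. For $\lambda\neq0$ we have $\sum n_v\log|\lambda|_v=0$ and $\sum n_v\bigl|\log|\lambda|_v\bigr|=2h(\lambda)$.

\subsection{Coordinates of small height}
Put $\kappa=\varepsilon/200$. Let $h_0$ be the least number for which there is a set $\mathcal E$, containing all but a proportion $\kappa^2$ of the edges, such that the ratio of any two parallel edges in $\mathcal E$ has height at most $h_0$. This number does not depend on the affine coordinates. Put
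$$H=(h_0+1)(\log N)^2.$$

\begin{lemma}\label{small}
There are affine coordinates over $K$ in which no direction in $D$ is vertical, and all slopes in $D$ and all coordinates of points of $P$ have height $O(H)$.
\end{lemma}

\begin{proof}
Call an edge good if it is in $\mathcal E$ and its line has at most $k_0$ points of $P$. By \eqref{rich}, we can fix $k_0$ so that all but a proportion $2\kappa^2$ of the edges are good. Call a point good if it is in at most $\kappa N$ bad edges. At most $2\kappa N$ points are bad.

We first generate most of $P$ from a few edges, as in the cube construction of Erd\H{o}s and R\'enyi for groups. Start with $S=\{p_0\}$, where $p_0$ is good. While $|S|\leq(1-5\kappa)N$, at least $\kappa N|S|$ good edges join $S$ to good points outside $S$. Some direction contains $\kappa|S|$ of these edges, and they have at least $\kappa|S|/k_0$ endpoints outside $S$. Add these endpoints to $S$, and record the vector of one of these edges. After $k=O(\log N)$ steps we have $|S|>(1-5\kappa)N$. The recorded vectors define a linear map $\pi:K^k\to K^2$. For each $p\in S$ there is a vector $w_p\in K^k$, with entries of height at most $h_0$, such that $\pi(w_p)=p-p_0$.

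Whenever $q-p=\lambda(q'-p')$ for two good edges in $S$, form the vector $w_q-w_p-\lambda(w_{q'}-w_{p'})$. Let $W\subseteq\ker\pi$ be the span of these vectors. If $t$ is the direction of a good edge $pq$ in $S$, then $w_q-w_p$ defines a point $\hat t\in\mathbb P(K^k/W)$ depending only on $t$. Distinct directions give distinct points.

We claim that more than $m$ of the $w_p$ lie in one affine plane modulo $W$. Call a triangle good if it is noncollinear, its vertices are in $S$, its edges are good, and $\Pr(t_3\mid t_1,t_2)\leq1/\log N$. The last condition holds with probability $1-o(1)$. Indeed, $\Pr(t_1,t_2)\geq1/(N^2\log N)$ with probability $1-o(1)$, and Proposition \ref{homothety} applies. So a triangle is good with probability at least $1-20\kappa$.

For a good triangle, $\hat t_1,\hat t_2,\hat t_3$ are collinear. With probability at least $1-60\kappa$, our triangle is good and so are half of the triangles with the same $t_1,t_2$. The line $\hat t_1\hat t_2$ then contains at least $\frac12\log N$ points $\hat t$. A pair $(t_1,t_2)$ comes from at most $k_0^2N$ good triangles. Apply \eqref{ST} to a general plane projection of the points $\hat t$. For a small constant $\gamma>0$, we find that with probability at least $1-61\kappa$ the triangle is good and the line $\hat t_1\hat t_2$ has at least $\gamma N$ points. There are only $O(1)$ such lines.

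Fix a vertex $a$ for which this probability is at least $1-61\kappa$. Only $O(1)$ good edges $ab$ give a point lying on two of these lines. So a single line accounts for a proportion $1-62\kappa$ of the points $b$. This proves the claim. Let $P'$ be the resulting subset of $P$.

Choose noncollinear $p_1,p_2,p_3\in P'$. For $p\in P'$ we have
$$w_p-w_{p_1}\equiv x(w_{p_2}-w_{p_1})+y(w_{p_3}-w_{p_1})\pmod W.$$
Applying $\pi$ shows that $(x,y)$ are the coordinates of $p$ in the frame $p_1,p_2,p_3$. Choose a basis of $W$ from its generators. By Cramer's rule, $x$ and $y$ are ratios of determinants of size at most $k$ with entries of height $O(h_0+1)$. So they have height $O(H)$. By Lemma \ref{gap}(b), all directions in $D$ then have height $O(H)$. So do all points of $P$, being intersections of lines through the $p_i$ with directions in $D$. Finally, a shear with an integer parameter at most $N$ makes all slopes finite.
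\end{proof}

We fix these coordinates and regard $D$ as a subset of $K$.

\subsection{Walls}
For each place $v$ we define an ultrametric $\rho$ on $D$. If $v$ is finite, put $\rho(t,t')=|t-t'|_v$. If $v$ is archimedean, embed $K$ in $\C$ by $v$ and take a random system of nested dyadic square grids. Here the orientation is uniform, the sides are $2^{j+\sigma}$ for $j\in\mathbb Z$ with $\sigma$ uniform in $[0,1]$, and each grid is uniformly translated. Let $\rho(t,t')$ be the side of the smallest square containing $t$ and $t'$.

The random system is invariant in distribution under similarities. Also $\rho\geq|t-t'|_v/\sqrt2$, and $\Pr(\rho>R|t-t'|_v)=O(1/R)$. So for $t\neq t'$,
\begin{equation}\label{grid}
\log\bigl(\rho(t,t')/|t-t'|_v\bigr)\ \text{ has a fixed distribution, with finite variance.}
\end{equation}

A {\em cell of level $r$} is a class of the equivalence relation $\rho\leq r$. Each cell gives a {\em wall} $B\subset D$: the cell itself if its $\mu$-measure is at most $1/2$, and its complement otherwise. A wall remembers its place, grid and level. Define a measure $\omega_v$ on walls by counting the cells of each level $r$, integrating against $dr/r$, and averaging over the grids. Put $\omega=\sum n_v\omega_v$. For $t\neq t'$, put
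$$g_v(t,t')=\omega_v\{B: t,t'\in B\},\qquad g=\sum n_vg_v.$$
A wall is {\em short} if it is a cell of level at most 1. All other walls, including all complements, are {\em long}.

\begin{lemma}\label{walls}
\begin{itemize}
\item[(a)] There are functions $u_v$ on $D$, almost all zero, with
$$-\log|t-t'|_v=g_v(t,t')-u_v(t)-u_v(t').$$
Hence $g(t,t')=u(t)+u(t')$, where $u=\sum n_vu_v$.
\item[(b)] The long walls containing a given slope have $\omega$-measure $O(H)$. Also $g=O(H)$ and $|u|=O(H)$.
\item[(c)] For distinct $s_1,\dots,s_4\in D$, the walls separating $\{s_1,s_2\}$ from $\{s_3,s_4\}$ have $\omega_v$-measure
$$\log^+\left|\frac{(s_1-s_3)(s_2-s_4)}{(s_1-s_2)(s_3-s_4)}\right|_v,$$
up to an error which is $O(1)$ for archimedean $v$ and zero otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If no cell of level $r$ has measure above $1/2$, then $\one[\rho(t,t')\leq r]$ is the number of walls of level $r$ containing $t$ and $t'$. If there is such a cell, with complement $B$, we must add $1-\one_B(t)-\one_B(t')$. Now use $-\log\rho=\int(\one[\rho\leq r]-\one[r\geq1])\,dr/r$ and \eqref{grid}. The second statement is the product formula.

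(b) At each level, $t$ lies in at most two walls, and in none unless its cell has measure at most $1/2$. So the levels $r>1$ contribute at most $4\,\E\log^+\rho(t,s)$, where $s$ has distribution $\mu$. At a level $r\leq1$, a long wall exists only if some cell has measure above $1/2$. By \eqref{atoms}, these levels contribute at most $5\,\E[\log^+(1/\rho(s,s'));s\neq s']$, with $s,s'$ independent. Summing over $v$ gives $O(H)$. The short walls contribute at most $\E\log^+(1/\rho(t,t'))$ to $g_v(t,t')$, so $g=O(H)$. Finally, $2u(t)=g(t,s)+g(t,s')-g(s,s')$ for distinct $t,s,s'$.

(c) Fix $\rho$. Let $w$ be the measure of the cells separating $\{s_1,s_2\}$ from $\{s_3,s_4\}$, and $w'$ that of the cells separating $\{s_1,s_3\}$ from $\{s_2,s_4\}$. The integral in (a) gives
$$w-w'=\log\frac{\rho(s_1,s_3)\rho(s_2,s_4)}{\rho(s_1,s_2)\rho(s_3,s_4)}.$$
Cells are nested or disjoint, so $ww'=0$. Now apply \eqref{grid}.
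\end{proof}

Let $\delta(a,b,c)$ be the $\omega$-measure of the walls containing exactly two of $t_1,t_2,t_3$. It is zero for collinear triangles. Put $G=\E\,\delta(a,b,c)$.

\begin{lemma}\label{hG}
We have $h_0=O(G)$.
\end{lemma}

\begin{proof}
In a noncollinear triangle,
\begin{equation}\label{sine}
\frac{x_b-x_a}{t_2-t_3}=\frac{x_c-x_a}{t_1-t_3}=\frac{x_c-x_b}{t_1-t_2}.
\end{equation}
For an edge $pq$ of slope $t$, put $X_v(pq)=\log|x_p-x_q|_v+u_v(t)$. By \eqref{sine},
$$X_v(ab)-X_v(ac)=g_v(t_1,t_3)-g_v(t_2,t_3).$$
So $\sum n_v|X_v(ab)-X_v(ac)|\leq\delta(a,b,c)$. Compare two random edges $ab$ and $cc'$ by way of $ac$, and apply Markov's inequality. We find an edge $cc'$ such that $\sum n_v|X_v(ab)-X_v(cc')|=O(G)$ for all but a proportion $\kappa^2$ of the edges $ab$. For two parallel edges with ratio $\lambda$, the values of $X_v$ differ by $\log|\lambda|_v$. The lemma follows.
\end{proof}

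\subsection{Rare walls}
Put $d=\lceil(\log N)^3\rceil$, $\Lambda=d^3$ and $\theta=\Lambda^{-3}$. A wall is {\em rare} if $\mu(B)<\theta$, and {\em common} otherwise. Let $G_{\rm rare}$ be the part of $G$ coming from rare walls.

Call $p\in P$ {\em regular} if the lines through $p$ with more than $\Lambda^2$ points cover at most $N/\Lambda$ points. By \eqref{rich}, the proportion of irregular points is $O(1/\Lambda)$. A rare wall contains $O(\theta N)$ slopes, by \eqref{atoms}. Therefore
\begin{equation}\label{regular}
\mu_p(B)=O(1/\Lambda)\quad\text{for $p$ regular and $B$ rare.}
\end{equation}

The next lemma bounds an average greatest common divisor by an interpolation determinant, in the style of Bombieri and Pila.

\begin{lemma}\label{rare}
We have $G_{\rm rare}=O(H/d)$, and hence $G_{\rm rare}=o(G+1)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to count the rare walls containing $t_1,t_2$ but not $t_3$. Irregular vertices $a$ contribute $O(H/\Lambda)$, so fix a regular $a$.

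For a given place and grid, the rare walls containing $t_1$ are covered by two of them: the largest cell and the largest complement. By \eqref{regular}, $t_2$ lies in one of these with probability $O(1/\Lambda)$. So the long walls contribute $O(H/\Lambda)$, by Lemma \ref{walls}(b).

For a given place and grid, write $b\sim c$ if the slopes of $ab$ and $ac$ lie in a cell of measure less than $\theta$. This is an equivalence relation on $P\setminus\{a\}$, whose classes have size $O(N/\Lambda)$. Put $\gamma_v(b,c)=\log^+(1/\|b-c\|_v)$, using the maximum norm, and put $\gamma_v(b,b)=0$. The short walls to be counted exist only if $b\sim c$, and their levels satisfy $\rho(t_1,t_2)\leq r\leq\min(1,\rho(t_2,t_3))$. By \eqref{sine},
$$c-b=(x_b-x_a)(t_1-t_2)\Bigl(\frac1{t_2-t_3},\ \frac{t_2}{t_2-t_3}-1\Bigr).$$
So these levels have measure at most
$$\gamma_v(b,c)+\log^+|x_b-x_a|_v+\log^+|t_2|_v+\xi_v,$$
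where $\xi_v=0$ for finite $v$, and $\E\xi_v^2=O(1)$ otherwise, by \eqref{grid}. The second term depends only on $b$ and the third only on $c$. On the event $b\sim c$, the last three terms therefore contribute $O(H/\Lambda+\Lambda^{-1/2})$ in total. It remains to show that
$$J=\sum_v n_v\E[\gamma_v(b,c);\,b\sim c]\quad\text{is }O(H/d).$$

Take $M=\binom{d+2}{2}$ independent uniform points $p_i\in P\setminus\{a\}$. Let $V$ be the determinant of the values at these points of the monomials of degree at most $d$. Choosing the points one at a time and using Proposition \ref{curves}, we see that $\Pr(V=0)$ is negligible.

For a given place and grid, call $\{i,j\}$ isolated if $p_i\sim p_j$ and no other sample point is in their class. Isolated pairs are disjoint. For each isolated pair with $\gamma_v(p_i,p_j)>0$, subtract row $j$ from row $i$. Expanding the determinant then gives
$$\log|V|_v\leq 2d\sum_i\log^+\|p_i\|_v-\sum_{\{i,j\}\text{ isolated}}\gamma_v(p_i,p_j),$$
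with an additional term $O(M\log M)$ if $v$ is archimedean. Average over the grids and sum over $v$ with weights $n_v$. If $V\neq0$, the product formula bounds the total over isolated pairs by $O(dMH)$. If $V=0$, that total is still $O(M^2H)$. Given $p_i$ and $p_j$ with $p_i\sim p_j$, the pair is isolated with probability $1-O(M/\Lambda)\geq1/2$. Taking expectations gives $M^2J=O(dMH)$, as required.

The last assertion follows from Lemma \ref{hG} and the definitions of $H$ and $d$.
\end{proof}

\subsection{Two triangles with two slopes in common}
Each point of $P$ sees the others in at most $m$ directions. So at least $\varepsilon N-1$ edges at each point lie on lines with three or more points. On a line with $k\geq3$ points, a maximal family of edge-disjoint triples has $\Omega(k^2)$ members. We may therefore fix a family $\cT$ of $\Omega(N^2)$ edge-disjoint collinear triples. Let $\chi=(\chi_1,\chi_2,\chi_3)\in\{0,1\}^3$ record which of $ab,ac,bc$ lie in a member of $\cT$.

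Given the triangle, choose two independent uniform edges of slope $t_3$, and let $z,z'$ be random endpoints of them. Then $(z,t_3)$ has the same distribution as $(a,t_1)$. Put
$$\mathcal Z=(t_1,t_2,\chi,z,z').$$
For a wall $B$, define
$$\beta=\mu(B),\qquad q_B=\Pr(t_3\in B\mid\mathcal Z),\qquad e_B=\E(q_B-\beta)^2.$$
Since $\E(q_B\mid z)=\mu_z(B)$, we have
\begin{equation}\label{var}
\E(\mu_a(B)-\beta)^2\leq e_B,\qquad \Pr(t_1,t_2\in B)\leq\E\mu_a(B)^2\leq\beta^2+e_B.
\end{equation}

\begin{proposition}\label{indep}
The quantity $\Delta=\int_{\rm common}e_B\,d\omega$ is $o(G+1)$.
\end{proposition}

\begin{proof}
Take a second triangle, conditionally independent of the first and identically distributed given $\mathcal Z$. Its slopes are $t_1,t_2,t_3'$.

We first show that $\Pr(t_3=t_3')=\E\Pr(t_3\mid\mathcal Z)$ is negligible. Let $R$ be a fixed power of $\log N$. Outside an event of probability $O(1/R)$, three things hold. We have $n(a,b,c)\leq N/R^4$, by Proposition \ref{homothety}. Both $\Pr(z\mid t_3)$ and $\Pr(z'\mid t_3)$ are $O(R/N)$, by \eqref{rich} and \eqref{atoms}. The observed value of $\mathcal Z$ has probability at least $1/(RN^4)$, since there are at most $8N^4$ values. Bayes' formula then gives $\Pr(t_3\mid\mathcal Z)=O(1/R)$, as required.

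The probability that $t_1=t_2$ is also negligible. Each of $t_1,t_2,t_3,t_3'$ has distribution $\mu$. So by Lemma \ref{walls}(a) and (b),
\begin{equation}\label{match}
\E[g(t_3,t_3');\,t_3\neq t_3']=\E[g(t_1,t_2);\,t_1\neq t_2]+O(H/d).
\end{equation}

Suppose $t_1\ne t_2$. A rare wall containing $t_1$ and $t_2$ either contains $t_3$ and $t_3'$, or contains exactly two slopes of one of the triangles. So the rare walls contribute at most $2G_{\rm rare}+O(H/d)$ more to the right side of \eqref{match} than to the left.

A common wall containing $t$ has $\mu(B\setminus\{t\})\geq\theta/2$. Since $g=O(H)$, the common walls containing $t$ have measure $O(H/\theta)$. So for common walls we may drop the condition $t_3\neq t_3'$, at a cost of $O(H/d)$. Now $\Pr(t_3,t_3'\in B)=\E q_B^2$ and $\Pr(t_1,t_2\in B)\leq\E\mu_z(B)^2$. Put
$$e_B'=\E(q_B-\mu_z(B))^2=\E q_B^2-\E\mu_z(B)^2.$$
Then \eqref{match} and Lemma \ref{rare} give $\int_{\rm common}e_B'\,d\omega=O(H/d)=o(G+1)$.

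It remains to show that $e_B\leq5e_B'$. By the symmetry between $z$ and $z'$, we have $\E(\mu_z(B)-\mu_{z'}(B))^2\leq4e_B'$. So $\psi(t)=\E(\mu_z(B)\mid t_3=t)$ satisfies $\E(\mu_z(B)-\psi(t_3))^2\leq2e_B'$. Both $(a,t_1)$ and $(b,t_1)$ are distributed like $(z,t_3)$. Hence $\E(\mu_a(B)-\mu_b(B))^2\leq8e_B'$, and $\mu_a(B)$ has variance at most $4e_B'$. This variance is $e_B-e_B'$.
\end{proof}

\subsection{The effect of collinear triples}
For a wall $B$, let $\mathcal G_B$ be the graph on $P$ whose edges are those with slope in $B$. Let $\cT_B$ be the set of members of $\cT$ with slope in $B$. We have $\Pr(\chi_3=1,\,t_3\in B)=\E\chi_3q_B$. Also $\E[\mu_a(B)|\mu_a(B)-\beta|]\leq e_B+\beta\sqrt{e_B}$, by \eqref{var}. Since $|\cT|=\Omega(N^2)$, these give
\begin{equation}\label{TB}
\frac{|\cT_B|}{|\cT|}=\beta+O(\sqrt{e_B}),\qquad
\frac1{|\cT|}\sum_{T\in\cT_B}\sum_{p\in T}|\mu_p(B)-\beta|=O(e_B+\beta\sqrt{e_B}).
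\end{equation}

At each place $v$, label each $T\in\cT$ as $\{p,p',p''\}$ so that $|x_{p'}-x_{p''}|_v$ is the largest of the three differences. For a wall $B$ at $v$, let $f_B$ be the sum of the following two probabilities.
\begin{itemize}
\item[(i)] For uniform $T\in\cT$ and $c\in P\setminus T$: the probability that $T\in\cT_B$ and $c$ is adjacent in $\mathcal G_B$ to $p$, but to neither $p'$ nor $p''$.
\item[(ii)] For four uniform points: the probability that they have six distinct slopes and form, in order, an induced path in $\mathcal G_B$.
\end{itemize}

\begin{lemma}\label{defect}
We have $\int f_B\,d\omega=O(1)$.
\end{lemma}

\begin{proof}
We show that, for each configuration, the walls at $v$ in question have measure zero if $v$ is finite and $O(1)$ otherwise.

In (i), let $t$ be the slope of $T$, and let $s,s',s''$ be the slopes from $c$ to $p,p',p''$. The point $c$ is off the line of $T$, and
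\begin{equation}\label{view}
(s-t)(x_c-x_p)=(s'-t)(x_c-x_{p'})=(s''-t)(x_c-x_{p''}).
\end{equation}
The wall separates $\{t,s\}$ from $\{s'',s'\}$. By \eqref{view}, the cross ratio in Lemma \ref{walls}(c) has absolute value $|x_p-x_{p'}|_v/|x_{p''}-x_{p'}|_v\leq1$.

In (ii), number the points along the path and let $s_{ij}$ be their slopes. The wall separates $\{s_{12},s_{23}\}$ from $\{s_{14},s_{13}\}$, and also $\{s_{34},s_{23}\}$ from $\{s_{14},s_{24}\}$. By Desargues' involution theorem, a projective involution exchanges the slopes of opposite sides of a complete quadrangle. Hence
$$\frac{(s_{12}-s_{14})(s_{23}-s_{13})}{(s_{12}-s_{23})(s_{14}-s_{13})}\cdot
\frac{(s_{34}-s_{14})(s_{23}-s_{24})}{(s_{34}-s_{23})(s_{14}-s_{24})}=1.$$
One factor has absolute value at most 1, and Lemma \ref{walls}(c) applies again.
\end{proof}

\begin{lemma}\label{onewall}
Uniformly over all common walls, $\beta^2=O(e_B+f_B)$.
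\end{lemma}

\begin{proof}
Otherwise there is a sequence of common walls with $e_B+f_B=o(\beta^2)$. Let $\nu(p,q)$ be the number of common neighbors of $p$ and $q$ in $\mathcal G_B$, divided by $N$. Put $\tau=\Pr(\chi_1=1)=\Omega(1)$. By \eqref{TB},
$$\Pr(\chi_1=1,\ t_1\in B)=(1+o(1))\tau\beta,\qquad \Pr(\chi_1=1,\ t_1,t_2\in B)=(1+o(1))\tau\beta^2.$$
The last event depends only on $\mathcal Z$. So Cauchy--Schwarz gives
$$\Pr(\chi_1=1,\ t_1,t_2,t_3\in B)=\tau\beta^3+o(\beta^2).$$
Thus the average of $\nu$ over the edges of members of $\cT_B$ is $\beta^2+o(\beta)$.

On the other hand, by (i) and \eqref{TB}, the average over $\cT_B$ of $\nu(p,p')+\nu(p,p'')$ is at least $\beta-o(\beta)$. Let $\bar\nu$ be the average of $\nu(p',p'')$. Then
\begin{equation}\label{key}
3\beta^2\geq\beta+\bar\nu-o(\beta).
\end{equation}
In particular $\beta\geq1/3-o(1)$, so $|\cT_B|=\Omega(N^2)$.

Place the triangles $(p,p',p'')$ of $\cT_B$ on three copies of $P$. They are edge-disjoint, so their union has $\Omega(N^3)$ triangles, by the triangle removal lemma. Each of these is an edge $p'p''$ together with a common neighbor. Hence $\bar\nu=\Omega(1)$, and \eqref{key} gives $\beta\geq1/3+\Omega(1)$. Recall also that $\beta\leq1/2$.

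By (ii), \eqref{atoms} and Proposition \ref{lines}, $\mathcal G_B$ has $o(N^4)$ induced copies of $P_4$. Change $o(N^2)$ edges so that it has none. By \eqref{var}, all but $o(N)$ vertices still have degree $(\beta+o(1))N$. Split the new graph into two parts joined by all edges or by none. As long as one part has at least $0.9N$ vertices, discard the other and split again. A discarded vertex has degree at least $0.9N$ or at most $0.1N$, so only $o(N)$ vertices are discarded. We end with two parts, each of size less than $0.9N$, covering all but $o(N)$ vertices.

If they are joined by all edges, then both have size $(1/2+o(1))N$ and contain $o(N^2)$ edges, because $\beta\leq1/2$. This is impossible, since $\mathcal G_B$ has $\Omega(N^2)$ edge-disjoint triangles.

So they are joined by no edges. Each then has size at least $(\beta-o(1))N$, and hence at most $(1-\beta+o(1))N$. All but $o(N^2)$ edges of $\mathcal G_B$ therefore have $\nu\geq2\beta-(1-\beta)-o(1)$. Thus $\bar\nu\geq3\beta-1-o(1)$. Now \eqref{key} gives $(3\beta-1)(1-\beta)\leq o(1)$, a contradiction.
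\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
By \eqref{var} and Lemmas \ref{defect} and \ref{onewall},
$$G\leq G_{\rm rare}+3\int_{\rm common}(\beta^2+e_B)\,d\omega= G_{\rm rare}+O(\Delta+1).$$
Lemma \ref{rare} and Proposition \ref{indep} now give $G=O(1)$, and then $\Delta=o(1)$. So there is an archimedean place $v$ with $\int_{\rm common}e_B\,d\omega_v=o(1)$. We work at this place.

Each grid occupies a range of levels of measure $\log2$. So at any prescribed level,
\begin{equation}\label{level}
\sum_{B\text{ common}}e_B=o(1)\quad\text{on average over the grids.}
\end{equation}

Let $\Psi(r)=\Pr(|s-s'|_v\leq r)$, where $s,s'$ are independent with distribution $\mu$. For any grid, let $S$ be the sum of the squared measures of the cells of level $r/2$. These cells have diameter at most $r$, and each is within distance $2r$ of boundedly many others. Hence
$$S\leq\Psi(r)\leq\Psi(2r)=O(S).$$
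Fix a small $\eta>0$; the implied constants below do not depend on it. As $\Psi(0)=o(1)$, we can choose $r$ with $\eta^2\leq\Psi(r)=O(\eta^2)$. Every cell of level at most $100r$ then has measure $O(\eta)$, and so is a wall. We estimate in two ways the probability $Q$ that $t_1,t_2,t_3$ lie in some disc of radius $3r$.

For the lower bound, fix a grid for which the sum in \eqref{level} is $o(1)$ at level $r/2$. Take uniform $T\in\cT$ and $c\in P\setminus T$, with the notation of \eqref{view}. By \eqref{TB}, the probability that $t$ and $s$ lie in the same cell of level $r/2$ is at least
$$\sum_{B\text{ common}}\bigl(\beta^2-O(e_B+\beta\sqrt{e_B})\bigr)-o(1)\geq S-\theta-o(1)=\Omega(\eta^2).$$
Our labeling gives $|x_c-x_p|_v\leq3\max(|x_c-x_{p'}|_v,|x_c-x_{p''}|_v)$. So by \eqref{view}, if $|s-t|_v\leq r$, then $s'$ or $s''$ is within $3r$ of $t$. One of the triangles $pp'c$ and $pp''c$ is then counted by $Q$. Hence $Q=\Omega(\eta^2)$.

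For the upper bound, a disc of radius $3r$ lies in a single square of level $100r$ with probability at least $1/2$. So $Q$ is at most twice the average over the grids of $\sum_B\Pr(t_1,t_2,t_3\in B)$, taken at that level. The rare cells contribute $o(1)$, by \eqref{regular}. For a common cell, \eqref{var} and Cauchy--Schwarz give
$$\Pr(t_1,t_2,t_3\in B)\leq\beta(\beta^2+e_B)+\sqrt{(\beta^2+e_B)e_B}.$$
At this level $\beta=O(\eta)$ and $\sum\beta^2=O(\eta^2)$. With \eqref{level} we get $Q=O(\eta^3)+o(1)$.

The two bounds are incompatible for small $\eta$. This proves Theorem \ref{main}.\qed

\section{Applications to unexpectedness}\label{appl}

Let $\mathcal L$ be a complex supersolvable arrangement of $s$ lines with maximal multiplicity $m$. A point of multiplicity $m$ is modular \cite[Lemma 1]{HH}; place it at $p=(0:0:1)$. The $N=s-m$ lines missing $p$ have equations $z=ax+by$, and the pairs $(a,b)$ form a set $P\subset\C^2$. Two of these lines meet on the line $(a-a')x+(b-b')y=0$ through $p$. So $p$ is modular exactly when $\mathcal L$ contains one such line for each direction of $P$. Call these the {\em necessary} lines through $p$. Other lines through $p$ may be added or removed without affecting supersolvability.

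\subsection{The arrangements with $s\geq(2+\varepsilon)m$}

\begin{theorem}\label{class}
For every $\varepsilon>0$ there is an $m_0$ with the following property. Let $\mathcal L$ be a complex supersolvable arrangement with $m\geq m_0$ and $s\geq(2+\varepsilon)m$. Then there are an integer $k>s-2m$ and nonempty sets $A,B\subset\C^*$ with $|A|+|B|<1+1/\varepsilon$ such that, in suitable coordinates, every line of $\mathcal L$ missing $p$ is a factor of
$$z\prod_{\alpha\in A}(z^k-\alpha x^k)\prod_{\beta\in B}(z^k-\beta y^k),$$
and the necessary lines through $p$ are exactly the factors of
$$xy\prod_{\alpha\in A,\ \beta\in B}(\alpha x^k-\beta y^k).$$
If moreover $s\geq5m/2$, we may take $A=B=\{1\}$. In that case, apart from unnecessary lines through $p$, $\mathcal L$ is contained in $xyz(x^k-y^k)(x^k-z^k)(y^k-z^k)=0$.
\end{theorem}

\begin{proof}
We have $N\geq(1+\varepsilon)m$, so $P$ lies on two lines by Theorem \ref{main}. Collinear points of $P$ give concurrent lines of $\mathcal L$. So each of the two lines has at most $m$ points of $P$, and hence at least $N-m$. They are not parallel, since there would then be at least $N-1$ directions.

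Take them as the axes, so that $P\setminus\{0\}=(X\times\{0\})\cup(\{0\}\times Y)$ with $X,Y\subset\C^*$. There are $|Y/X|+2\leq m$ directions. The stabilizer of $Y/X$ in $\C^*$ is the group of $k$th roots of unity for some $k$. Let $A$ and $B$ be the sets of $k$th powers of the elements of $X$ and $Y$. The equations are then as stated. Kneser's theorem gives
$$m-2\geq|Y/X|\geq k(|A|+|B|-1)\geq N-1-k.$$
So $k>N-m=s-2m\geq\varepsilon m$, and $|A|+|B|-1<m/k$. If $s\geq5m/2$, this forces $|A|=|B|=1$, and we rescale $x$ and $y$.
\end{proof}

Conversely, any set of factors of the first product, together with all factors of the second, is supersolvable. So Theorem \ref{class} is a complete description in its range.

\subsection{A new family}
Regular polygons show that the constant 2 in Theorem \ref{class} cannot be lowered. The next example shows that even Ungar's bound $s\leq2m+1$ fails for infinitely many sets that do not lie on two lines.

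\begin{example}\label{three}
Let $k$ be a multiple of 6, and let $e_1,e_2,e_3$ be vectors spanning $\C^2$ with $e_1+e_2+e_3=0$. Let $P$ consist of the origin and the points $\zeta e_i$ with $\zeta^k=1$. Then $N=3k+1$.

Put $C_{ij}=\{[e_i-\zeta e_j]:\zeta^k=1\}$. Taking $\zeta=-1$ shows that $[e_3]\in C_{12}$, and similarly for the other indices. So the direction set is $C_{12}\cup C_{23}\cup C_{31}$. If $\xi$ is a primitive cube root of unity, then $e_1+\xi e_2+\xi^2e_3$ is proportional to $e_1-\xi^2e_2$. Its direction is fixed by the cyclic shift of the $e_i$, so it lies in all three sets. The three sets lie on distinct circles of $\mathbb P^1$, so the two directions found in this way are their only common points. Hence there are $3(k-2)+2=3k-4$ directions.

The corresponding arrangement consists of the distinct linear factors of
$$z(z^k-x^k)(z^k-y^k)(z^k-w^k)(x^k-y^k)(x^k-w^k)(y^k-w^k),\qquad w=x+y.$$
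It has $m=3k-4$ and $s=6k-3=2m+5$. So its dual points admit an unexpected curve, by \cite[Theorem 3.17]{DMO}. It is not realizable over the reals, by Ungar's theorem. It is not a Fermat arrangement with coordinate axes added, since $P$ does not lie on two lines. Thus the last question of \cite{HH}, which asks whether there are other examples, has a positive answer.
\end{example}

It remains to understand how far such examples can go.

\begin{question}
Is there a constant $C$ such that every set of $N$ points in $\C^2$ not contained in two lines determines at least $N-C$ directions? Does $C=5$ work for large $N$?
\end{question}

\end{document}
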